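# A short proof of well-posedness and unique ergodicity for the stochastic inviscid dyadic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreis, Barbato, Collet, Formentin and Provenzano proved that the inviscid dyadic model with white-noise forcing on the first shell has a unique strong solution and a unique stationary law of finite mean energy, for intermittency parameter $c\in[1,3)$. We give a short, self-contained proof. A change of weights derives the basic contraction estimate directly from the energy balance, with no regularity theory. One time-averaging argument then gives both existence and uniqueness of the stationary law. The proof works for every $c>0$, needs no moment assumption, and shows that solutions driven by the same noise synchronize almost surely.

## 1. The result

Fix $c>0$ and $\sigma\ge0$, and put $\lambda=2^c$. The model is

$$
du_0=-u_0u_1\,dt+\sigma\,dW,\qquad 
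\dot u_j=\lambda^{j-1}u_{j-1}^2-\lambda^ju_ju_{j+1}\quad(j\ge1),
\tag{1}
$$

where $W$ is a real Brownian motion with respect to a filtration $(\mathcal F_t)$. The state space is

$$H_+=\{x\in\ell^2:\ x_j\ge0\text{ for all }j\ge1\},$$

with the topology of the $\ell^2$ norm $\|\cdot\|$. Its Borel $\sigma$-field is generated by the coordinates. Let $H^\alpha$ be the space with norm $\|x\|_\alpha^2=\sum_{j\ge0}2^{2\alpha j}x_j^2$, and abbreviate

$$|x|_*^2=\|x\|_{-1/2}^2=\sum_{j\ge0}2^{-j}x_j^2 .$$

A *strong solution* is a process with continuous coordinates that satisfies (1) and is adapted to the filtration generated by $u(0)$ and $W$. It is *stationary* if the law of $u(t)$ does not depend on $t$. That law is then called a *stationary law*.

**Theorem.** *Let $c>0$ and $\sigma\ge0$.*

**(a)** *For every $\mathcal F_0$-measurable initial datum with values in $H_+$, system (1) has a global strong solution. It stays in $H_+$ and is pathwise unique on every interval $[0,T]$.*

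**(b)** *There is exactly one stationary law $\mu$ on $H_+$. It satisfies*
$$\int x_j^2\,\mu(dx)\le C(c,\sigma)\,2^{-2cj/3}\qquad(j\ge0).$$
*In particular, there is a strong stationary solution that belongs to $L^2(\Omega;H^\alpha\cap H_+)$ for every $\alpha<c/3$.*

**(c)** *If $u,v$ start from points of $H_+$ and are driven by the same $W$, then $|u(t)-v(t)|_*\to0$ almost surely as $t\to\infty$. The law of $u(t)$ converges weakly to $\mu$ for the topology of $|\cdot|_*$.*

### Previous results

Friedlander, Glatt-Holtz and Vicol [6] introduced (1). For $c\in[1,3]$ they constructed stationary martingale solutions, with the moment bound in (b), as inviscid limits of stationary solutions of a viscous model.

The best result I know for (1) is that of Andreis, Barbato, Collet, Formentin and Provenzano [1, Theorems 3.1–3.3]. It consists of (a) and (b) for $c\in[1,3)$, with uniqueness in (b) restricted to laws with $\int\|x\|^2\,d\mu<\infty$.

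Their pathwise uniqueness rests on a cancellation in the norm $|\cdot|_*$, found by Barbato, Flandoli and Morandin [2] for the unforced model with $c\le1$. The difficulty for $c>1$ is the boundary term that appears when this norm is truncated at shell $n$. In [1] it is controlled by a pathwise regularity theorem, $\int_0^Tu_n^2\,dt=O(\lambda^{-2n/3})$, which suffices when $c<3$. For the unforced model, Barbato and Morandin [3] reach all $c>0$ by proving $\int_0^Tu_n^3\,dt=O(n\lambda^{-n})$ with a level-set covering argument. Filonov [5] adapts that argument to the viscous model.

### What is new

There are two simplifications.

1. **Contraction needs only the energy balance.** Instead of truncating the weights $2^{-j}$, we let them decay faster beyond shell $n$. Completing a square bounds the resulting error by the energy flux (Lemma 2). This removes the pathwise regularity theorem, and with it the restriction on $c$.

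2. **One averaging argument proves (b) and (c).** In [1], existence of a stationary solution uses the inviscid limit of [6] and the Yamada–Watanabe theorem, and uniqueness uses an optimal transport plan. We replace all three by Krylov–Bogoliubov averaging of a pair of solutions, in the spirit of LaSalle's invariance principle.

The range $c>0$, the absence of a moment assumption, and part (c) come out of the same proof. The energy bound and Galerkin scheme are as in [1], and Lemma 3 adapts the moment estimate of [6]. All are proved below. From outside we use only textbook facts: basic ODE theory, Itô's formula, and the theorems of Arzelà–Ascoli and Prokhorov.

## 2. Energy and contraction

Replace $\sigma W$ by a continuous function $w$ with $w(0)=0$, called the *input*. A *solution* from $x\in H_+$ is a sequence of continuous functions with $u(0)=x$ that satisfies the equations for $j\ge1$ in (1) and

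$$u_0(t)=x_0-\int_0^tu_0u_1\,ds+w(t).$$

The *$N$-th Galerkin system*, $N\ge1$, consists of the equations for $j\le N$, with $u_j\equiv0$ for $j>N$. The energy flux through shell $j$ is

$$\Pi_j(u)=\lambda^ju_j^2u_{j+1}.$$

It is nonnegative on $H_+$.

**Lemma 1 (energy).** *Let $|w|\le M$ on $[0,T]$. Every solution on $[0,T]$ from $x\in H_+$, of the full system or of a Galerkin system, stays in $H_+$ and satisfies*

$$\sup_{t\le T}\|u(t)\|^2\le K,\qquad \sup_{j\ge0}\int_0^T\Pi_j(u)\,dt\le K,$$

*where $K$ depends only on upper bounds for $\|x\|$, $M$ and $T$.*

*Proof.* For $j\ge1$ we have $\dot u_j\ge-\lambda^ju_{j+1}u_j$, so $u_j\ge0$ by an integrating factor. The function $h=u_0-w$ satisfies $\frac{d}{dt}h^2=-2h(h+w)u_1$, which is nonpositive whenever $|h|\ge M$. Hence $|h|\le\max(|x_0|,M)$, and

$$|u_0|\le R:=\|x\|+2M.\tag{2}$$

Then $\dot u_1\le R^2$, so $u_1\le R+R^2T$ and $\Pi_0(u)\le R^3(1+RT)$. Finally, summing $\frac{d}{dt}u_j^2=2\Pi_{j-1}(u)-2\Pi_j(u)$ gives

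$$
\sum_{j=1}^nu_j(t)^2+2\int_0^t\Pi_n(u)\,ds=\sum_{j=1}^nx_j^2+2\int_0^t\Pi_0(u)\,ds
\tag{3}
$$

for all $n$ (for $n\le N$ in the Galerkin case). Both bounds follow. ∎

For $\xi,\eta\in H_+$ define

$$D_j(\xi,\eta)=\lambda^j(\xi_j-\eta_j)^2(\xi_{j+1}+\eta_{j+1})\ge0 .$$

**Lemma 2 (contraction).** *Let $u,v$ be solutions on $[0,T]$ from $x,y\in H_+$ with the same input. Then for $t\le T$,*

$$
|u(t)-v(t)|_*^2+\sum_{j\ge0}2^{-j}\int_0^tD_j(u,v)\,ds\le|x-y|_*^2 .
\tag{4}
$$

*Proof.* Put $z=u-v$. The input cancels, so every $z_j$ is $C^1$. For a given $j\ge0$ write

$$a=u_j,\qquad b=v_j,\qquad p=\lambda^ju_{j+1}\ge0,\qquad q=\lambda^jv_{j+1}\ge0 .$$

Then $D_j=(a-b)^2(p+q)$. Set $B_j=(a^2-b^2)(p-q)$ and $B_{-1}=0$. Since $2(a-b)(ap-bq)=B_j+D_j$, the equations give

$$\frac{d}{dt}z_j^2=2B_{j-1}-B_j-D_j .\tag{5}$$

Next, completing a square shows that

$$
(a-b)^2+(1-\lambda^{-1})(a^2-b^2)\ \ge\ \lambda^{-1}b^2-2ab\ \ge\ -\lambda a^2 .
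$$

Multiply this by $p$, multiply the same inequality with $a$ and $b$ exchanged by $q$, and add. The result is

$$D_j+(1-\lambda^{-1})B_j\ \ge\ -\lambda\big(\Pi_j(u)+\Pi_j(v)\big).\tag{6}$$

Fix $n$ and take the weights

$$\rho_j=2^{-j}\min(1,\lambda^{n-j}).$$

Thus $2\rho_{j+1}=\rho_j$ for $j<n$, and $2\rho_{j+1}=\lambda^{-1}\rho_j$ for $j\ge n$. By Lemma 1, $|B_j|+D_j=O(\lambda^j)$ uniformly on $[0,T]$, while $\sum_j\rho_j\lambda^j<\infty$. We may therefore multiply (5) by $\rho_j$, sum over all $j$, and rearrange:

$$
\frac{d}{dt}\sum_{j\ge0}\rho_jz_j^2+\sum_{j<n}2^{-j}D_j
=-\sum_{j\ge n}\rho_j\big(D_j+(1-\lambda^{-1})B_j\big).
$$

By (6), the right side is at most $\lambda\sum_{j\ge n}2^{-j}\big(\Pi_j(u)+\Pi_j(v)\big)$. Integrate, and apply Lemma 1 with a constant $K$ valid for both solutions:

$$
\sum_{j<n}2^{-j}\Big(z_j(t)^2+\int_0^tD_j\,ds\Big)\le|x-y|_*^2+4\lambda K\,2^{-n}.
$$

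Let $n\to\infty$. ∎

## 3. Proof of (a)

Uniqueness is Lemma 2 with $x=y$.

In the unknowns $(u_0-w,u_1,\dots,u_N)$, the Galerkin system is an ODE whose right side is polynomial in the unknowns and $w(t)$. Its solution $u^N$ is global by Lemma 1, and $u^N(t)$ depends continuously on $(x,w|_{[0,t]})$.

By Lemma 1 and the equations, for each $j$ the family $(u_j^N)_N$ is bounded and equicontinuous on compact intervals. By Arzelà–Ascoli and a diagonal argument, every subsequence has a further subsequence that converges locally uniformly in each coordinate. Each integral equation involves at most three coordinates, so the limit is a solution. By uniqueness, the whole sequence converges.

The solution at time $t$, which we denote by $\Phi_t(x,w)$, is therefore a Borel function of $(x,w|_{[0,t]})$. Hence $u(t)=\Phi_t(u(0),\sigma W)$ is a strong solution. ∎

Uniqueness also gives

$$\Phi_{s+t}(x,w)=\Phi_t\big(\Phi_s(x,w),\,w(s+\cdot)-w(s)\big).$$

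Since $W$ has independent increments, solutions are Markov processes with semigroup $P_tf(x)=\mathbb E f(\Phi_t(x,\sigma W))$. The stationary laws are exactly its invariant probability measures. By the semigroup property, stationarity on one interval $[0,T]$ with $T>0$, as in [1], is the same as stationarity for all time.

## 4. Proof of (b) and (c)

**Lemma 3 (time averages).** *There is $C=C(c,\sigma)$ such that the strong solution from any $x\in H_+$ satisfies*

$$\frac1T\int_0^T\mathbb E\,u_j(t)^2\,dt\le C\lambda^{-2j/3}\qquad\text{for all } j\ge0,\ T\ge1+\|x\|^2 .$$

*Proof.* Write $\langle F\rangle=\frac1T\int_0^T\mathbb EF(t)\,dt$ and $A=1+\sigma^2$. By Itô's formula,

$$d(u_0^2)=(\sigma^2-2\Pi_0(u))\,dt+2\sigma u_0\,dW .$$

The stochastic integral has mean zero, by (2) with $M=\sigma\sup_{[0,T]}|W|$. Adding (3), we get for $t\le T$

$$\mathbb E\sum_{j=0}^nu_j(t)^2+2\,\mathbb E\int_0^t\Pi_n(u)\,ds\le\|x\|^2+\sigma^2t\le AT .$$

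Consequently, for every $n$,

$$\langle\Pi_n(u)\rangle\le A,\qquad \langle u_n^2\rangle\le AT,\qquad \mathbb E\,u_n(T)\le\sqrt{AT}\le AT.\tag{7}$$

Put $X_j=\lambda^{j/3}u_j$ and $m_j=\langle X_j^2\rangle$. Averaging the equation for $u_{j+1}$ and using (7) gives

$$\lambda^j\langle u_j^2\rangle\le\lambda^{j+1}\langle u_{j+1}u_{j+2}\rangle+A .$$

Multiplying by $\lambda^{-j/3}$, we obtain $m_j\le\langle X_{j+1}X_{j+2}\rangle+A$.

For $r,s\ge0$ we have $rs\le r^2s+s\le r^2s+\lambda^2+\lambda^{-2}s^2$. Take $r=X_{j+1}$ and $s=X_{j+2}$, so that $r^2s=\lambda^{1/3}\Pi_{j+1}(u)$. Then

$$m_j\le C_0+\lambda^{-2}m_{j+2},\qquad C_0=A+\lambda^{1/3}A+\lambda^2 .$$

Iterate this $k$ times. By (7), the remainder $\lambda^{-2k}m_{j+2k}$ is at most $AT\lambda^{2(j-k)/3}$, which tends to $0$ as $k\to\infty$. Hence $m_j\le C_0/(1-\lambda^{-2})$. ∎

Let $\mathcal L$ be the set of bounded functions on $H_+$ that are Lipschitz for $|\cdot|_*$. These functions are $\ell^2$-continuous. They determine probability measures, because they include all bounded Lipschitz functions of finitely many coordinates. By (4), $P_s\mathcal L\subset\mathcal L$.

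Fix $x,y\in H_+$. Let $u,v$ be the solutions from $x,y$ driven by the same $W$, and put

$$\pi_T=\frac1T\int_0^T\operatorname{Law}\big(u(t),v(t)\big)\,dt .$$

**Step 1: existence.** Take $0<\alpha<c/3$. By Lemma 3, the mean of $\|\cdot\|_\alpha^2$ under each marginal of $\pi_T$ stays bounded as $T\to\infty$. Closed balls of $H^\alpha$ are compact in $\ell^2$. By Prokhorov's theorem, $\pi_{T_k}$ converges weakly to a probability measure $\pi$ on $H_+\times H_+$, for some $T_k\to\infty$.

If $\mu_T$ is either marginal of $\pi_T$, the semigroup property gives

$$\Big|\int(P_sf-f)\,d\mu_T\Big|\le\frac{2s\sup|f|}{T}\qquad(f\in\mathcal L,\ s\ge0).$$

Since $P_sf-f$ is bounded and continuous, both marginals of $\pi$ are stationary. They satisfy the moment bound in (b), by Lemma 3 and lower semicontinuity.

**Step 2: $\pi$ is concentrated on the diagonal.** Consider the Borel set

$$G=\{\xi\in H_+:\ \text{for every }j\ge0,\ \ \xi_{j+1}=0\ \Rightarrow\ \xi_j=0\}.$$

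Every solution lies in $G$ at every time $t>0$. Indeed, if $u_{j+1}(t)=0$, then $t$ is an interior minimum of the nonnegative $C^1$ function $u_{j+1}$, so $0=\dot u_{j+1}(t)=\lambda^ju_j(t)^2$. Thus every stationary law is concentrated on $G$, and $\pi(G\times G)=1$.

By (4), $\int D_j\,d\pi_T\le2^j|x-y|_*^2/T$. Since $D_j$ is continuous and nonnegative, $D_j=0$ holds $\pi$-almost everywhere, for all $j$.

If $D_j(\xi,\eta)=0$, then either $\xi_j=\eta_j$ or $\xi_{j+1}=\eta_{j+1}=0$. For $\xi,\eta\in G$, the second case gives $\xi_j=\eta_j=0$. Hence $\xi=\eta$ for $\pi$-almost every $(\xi,\eta)$.

**Step 3: synchronization and uniqueness.** Applying (4) from any starting time shows that $|u(t)-v(t)|_*$ is nonincreasing. Let $L$ be its limit. By Step 2,

$$\mathbb E\min(1,L)\le\int\min\big(1,|\xi-\eta|_*\big)\,d\pi_{T_k}\longrightarrow0 .$$

So $L=0$ almost surely. Since $x$ and $y$ were arbitrary,

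$$P_tf(x)-P_tf(y)\to0\qquad\text{for all }x,y\in H_+,\ f\in\mathcal L .$$

Integrate in $y$ against any stationary law $\mu$. By bounded convergence,

$$\lim_{t\to\infty}P_tf(x)=\int f\,d\mu .$$

The left side does not depend on $\mu$, so the stationary law is unique. The same identity is the weak convergence asserted in (c). The theorem is proved. ∎

## 5. Complements

Nothing in this section is used above. It recovers the further properties of the solution map stated in [1].

**Strict contraction.** If $x\ne y$, then $u(s)$ and $v(s)$ are distinct points of $G$ for small $s>0$. As in Step 2, some $D_j(u(s),v(s))$ is positive. By continuity in $s$ and (4), $|u(t)-v(t)|_*<|x-y|_*$ for all $t>0$.

**Continuous dependence.** Let $x^k\to x$ in $H_+$ and $w^k\to w$ uniformly on $[0,T]$. The compactness and uniqueness argument of Section 3 shows that the corresponding solutions converge uniformly in each coordinate. By Lemma 1, they converge uniformly in $|\cdot|_*$.

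**Continuity in $\ell^2$.** Solutions in [1, Definition 2.1] are continuous coordinatewise, as here, but the solution map is later written there as taking values in $C([0,T],\ell^2)$. This stronger continuity also holds throughout the range of [1].

**Proposition.** *If $c>1/2$, every solution from $x\in H_+$ is continuous in $\ell^2$.*

*Proof.* By (3), $\limsup_{t\to0}\|u(t)\|\le\|x\|$. Together with coordinatewise continuity, this gives continuity at $0$.

For positive times we compare $u$ with a rescaled copy, a device of Bénilan and Crandall [4]. Fix $0<\tau<T$. Below, $C$ is independent of $j$, $t$ and $\varepsilon\in(0,1]$. The function $v(t)=(1+\varepsilon)u((1+\varepsilon)t)$ is a solution with a rescaled input, so (5) still holds for $j\ge1$. Repeat the proof of Lemma 2 with all sums starting at $j=2$. The only new term is $2\rho_2B_1=B_1/2$, so for $t\le T$,

$$\sum_{j\ge2}2^{-j}z_j(t)^2\le\varepsilon^2\|x\|^2+\frac12\int_0^tB_1\,ds\le C\varepsilon^2 .$$

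Here we used $B_1=\lambda(u_1+v_1)z_1z_2$ and $z_1,z_2=O(\varepsilon)$, which holds because $u_1$ and $u_2$ are $C^1$.

Divide by $\varepsilon^2$ and let $\varepsilon\to0$ to get $|u_j+t\dot u_j|\le C2^{j/2}$. Thus $|\dot u_j|\le C2^{j/2}$ on $[\tau,T]$ for all $j\ge1$. (Zhang [7] uses a bound of this form for smooth solutions of the unforced viscous model.) On $[\tau,T]$ it follows that

$$\Pi_j(u)=\Pi_0(u)-\sum_{i=1}^ju_i\dot u_i\le C2^{j/2}.$$

With $\theta=\sqrt2/\lambda<1$, this gives $(u_ju_{j+1})^2=\lambda^{-j}\Pi_j(u)\,u_{j+1}\le C\theta^j$. Hence

$$u_j^2=\lambda u_{j+1}u_{j+2}+\lambda^{-j}\dot u_{j+1}\le C\theta^{j/2}.$$

The $\ell^2$ tails are therefore uniformly small on $[\tau,T]$, which proves continuity there. ∎
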